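\documentclass{svmult}
\usepackage{amsmath,amssymb}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eb}{\bar\epsilon}

\begin{document}

\title*{Pareto Law in Ideal Gas-Like Markets: Effects of Fluctuations
and Finite Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

We study the gas-like market in which each of $N$ agents saves its own fixed
fraction $\lambda_i$ of its money in every trade. We prove that the steady
state is dominated, in convex order, by an explicit Dirichlet distribution.
This holds for every $N$, all $\lambda_i<1$ and every connected trading
network. For uniformly distributed $\lambda_i$ it gives the Pareto law of the
finite market, with its amplitude, its cutoff and an error bound. It also gives
the money of each rich agent in a single market. When all pairs trade, we
determine the whole distribution as $N\to\infty$ and expand its tail to all
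orders. No mean-field assumption is made.

\section{Introduction}

The analogy between a two-body collision and a money-conserving trade leads,
in the absence of saving, to the Gibbs distribution \cite{dy}. A saving
propensity common to all agents moves the peak away from zero \cite{cc}.
Chatterjee, Chakrabarti and Manna \cite{ccm} and Chakrabarti and Chatterjee
\cite{source} then gave each agent its own propensity, drawn uniformly from
$[0,1)$. Their simulations showed that the fraction of agents with money above
$m$ follows the Pareto law
\begin{equation}
Q(m)\sim m^{-\nu},
\end{equation}
with $\nu=1.03\pm0.03$.

The value $\nu=1$ was later derived from master equations \cite{rhr,ccs}.
Mohanty \cite{mohanty} found that the \emph{mean} money of agent $i$ is
proportional to $1/(1-\lambda_i)$, with a prefactor of order $1/\ln N$ in the
uniform case, and that other distributions of $\lambda$ give other exponents.
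To pass from these means to the money actually held, he relied on simulations
of the fluctuations (see also \cite{pckg}) and left their exact study open.
Matthes and Toscani \cite{mt} proved uniqueness and stability of the steady
state of the associated Boltzmann equation (see also \cite{dmt}). That equation
presupposes infinitely many independent agents. Moreover, a steady state with
finite positive mean money requires $1/(1-\lambda)$ to be integrable, which
excludes the uniform case. Rigorous results on networks are available for
related models in which the offered fraction is drawn afresh in each trade
\cite{grs,rs,lr}, and spectral gaps of a broad class of exchange models are
treated in \cite{cqs}.

Here we control the fluctuations of the $N$-agent market itself. One inequality
(Theorem 1) bounds all of them. From it we obtain the finite-size Pareto law on
any network, both averaged over the $\lambda_i$ (Theorem 2) and in a single
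market (Theorem 3). For the original market, where all pairs trade, we also
obtain the limiting distribution (Theorem 4) and every power correction to its
Pareto tail (Theorem 5). The exponent and the mean values are those of the
earlier work. To our knowledge the five theorems are new.

\section{A Gas-Like Market on a Network}

There are $N\ge2$ agents with money $m_i\ge0$ and fixed total $M$. Agent $i$
has saving propensity $\lambda_i\in[0,1)$ and stakes the fraction
$a_i=1-\lambda_i$. At each step, independently of the past, a pair $\{i,j\}$ is
drawn with probability $\pi_{ij}$ and a number $\epsilon$ is drawn uniformly
from $(0,1)$. With $\eb=1-\epsilon$, the trade is
\begin{equation}\label{trade}
\begin{aligned}
m_i'&=(1-a_i)m_i+\epsilon\,(a_im_i+a_jm_j),\\
m_j'&=(1-a_j)m_j+\eb\,(a_im_i+a_jm_j).
\end{aligned}
\end{equation}
We assume only that the pairs with $\pi_{ij}>0$ form a connected graph. The
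$\pi_{ij}$ may depend on the saving propensities. The model of
\cite{ccm,source} has all $\pi_{ij}$ equal.

We use the variables
\[
w_i=\frac1{a_i},\qquad W=\sum_iw_i,\qquad T=\frac MW,\qquad
z_i=\frac{m_i}{T},\qquad y_i=a_iz_i .
\]
Thus $z_i$ is the money and $y_i$ the stake of agent $i$, in units of $T$.
Without saving, $T$ is the usual temperature $M/N$. We write $\|\cdot\|_p$ for
the $L^p$ norm of a random variable. The positive constants $c,C$ may change
from line to line. They never depend on $N$ or on the network.

\section{Model with arbitrary fixed saving propensities}

Let $G_1,\dots,G_N$ be independent Gamma variables with shapes $w_1,\dots,w_N$
and unit scale. The vector $D=G/\sum_iG_i$ has the Dirichlet distribution with
parameters $w_i$.

\begin{theorem}
The market has a unique steady state, and converges to it in law from every
initial condition. In this state, every continuous convex function $\phi$ on
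$[0,\infty)^N$ satisfies
\begin{equation}\label{cx}
\Ex\,\phi(z)\le \Ex\,\phi(WD)\le \Ex\,\phi(G).
\end{equation}
\end{theorem}

The idea is to write the market as a conditional average of a solvable one. The
solvable market uses Beta splitting of Gamma variables, a device taken from the
generalized immediate exchange models of \cite{grs,rs}.

\begin{proof}
The trade at step $t$ multiplies $z$ by a nonnegative matrix $A_t$ whose columns
sum to one. These matrices are independent and identically distributed. Their
diagonal entries, and the two entries linking the trading pair, are positive. By
connectedness, $N-1$ sweeps through all the edges give a product with all
entries positive. Hence there are $L$ and $\delta>0$ such that, with positive
probability, a product of $L$ consecutive matrices has all entries at least
$\delta$. Such a product contracts $\ell^1$ distances on the simplex
$\Sigma=\{z\ge0:\sum_iz_i=W\}$ by the factor $1-N\delta$, and no product
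expands them. So the nested compact sets $A_1\cdots A_t\Sigma$ shrink almost
surely to a point. The law of this point is stationary. Since $A_t\cdots A_1$
and $A_1\cdots A_t$ have the same law, it attracts every initial law.

Now define an auxiliary market with the same pairs and the same $\epsilon$'s.
In each trade, replace $a_i$ and $a_j$ in (\ref{trade}) by fresh independent
variables $\beta_i,\beta_j$, where $\beta_i$ has the law
$\mathrm{Beta}(1,w_i-1)$, and $\beta_i=1$ if $w_i=1$. Then $\Ex\beta_i=a_i$.
Call the resulting matrices $\tilde A_t$.

An auxiliary trade preserves the law of $G$. Indeed, $\beta_iG_i$ and
$(1-\beta_i)G_i$ are independent Gamma variables of shapes $1$ and $w_i-1$. The
two stakes add up to a Gamma variable of shape $2$. The uniform $\epsilon$
splits it into two independent variables of shape $1$, and adding these to the
savings restores the shapes $w_i$ and $w_j$. Since the trade is linear and
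conserves the total, it also preserves the law of $D$.

Take $D$ independent of all trades, and let $\mathcal F$ be generated by the
pairs and the $\epsilon$'s. Given $\mathcal F$, the factors
$\tilde A_t,\dots,\tilde A_1,D$ are independent. Each $\tilde A_s$ is affine in
its $\beta$'s and so has conditional mean $A_s$. Therefore
\[
\Ex\big[\tilde A_t\cdots\tilde A_1\,WD\mid\mathcal F\big]=A_t\cdots A_1w .
\]
Jensen's inequality gives $\Ex\phi(A_t\cdots A_1w)\le\Ex\phi(WD)$. Letting
$t\to\infty$ proves the first inequality, since $\phi$ is bounded and
continuous on $\Sigma$. Finally, $D$ is independent of $\sum_iG_i$, so
$\Ex[G\mid D]=WD$. Jensen's inequality then gives the second. \qed
\end{proof}

When nobody saves, the two markets coincide and the first inequality is an
equality. In general, linear $\phi$ gives Mohanty's formula $\Ex m_i=Tw_i$.
Powers and squares of linear forms give, for integers $n\ge1$ and real $g_i$,
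\begin{equation}\label{mom}
\mathrm{Var}\,\frac{m_i}{M}\le\frac{w_i(W-w_i)}{W^3},\qquad
\Ex y_i^n\le n!,\qquad
\mathrm{Var}\sum_ig_iy_i\le\sum_ig_i^2a_i .
\end{equation}
For a set $U$ of agents put $w_U=\sum_{i\in U}w_i$ and
$X_U=\sum_{i\in U}z_i/w_U$. Exponential $\phi$ and Markov's inequality give
\begin{equation}\label{chern}
\Pb(X_U\ge v)\le e^{-w_UI(v)}\ \ (v\ge1),\qquad
\Pb(X_U\le v)\le e^{-w_UI(v)}\ \ (0<v\le1),
\end{equation}
where $I(v)=v-1-\ln v$. We shall use that $I(v)\ge cv$ for $v\ge\sqrt2$.

\section{Model with random saving propensities}

We first take the $\lambda_i$ independent and uniform, so that $w_i$ has density
$w^{-2}$ on $[1,\infty)$. Let $Q_N(m)=N^{-1}\sum_i\Pb(m_i>m)$, where the
probability is over both the $\lambda_i$ and the steady state. This is the
sample average simulated in \cite{source}. Put
\[
S=w_2+\dots+w_N,\qquad m_*=M\,\Ex S^{-1}.
\]

\begin{theorem}
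There is an absolute constant $C$ such that, for all $N\ge5$, all connected
networks and all $0<m<M$,
\begin{equation}\label{finite}
Q_N(m)=\frac{m_*}{m}\Big(1-\frac mM\Big)(1+R),\qquad
|R|\le C\sqrt{\frac{m_*}{m}} .
\end{equation}
Moreover $m_*=(1+o(1))\,M/(N\ln N)$ as $N\to\infty$.
\end{theorem}

\begin{proof}
The network is arbitrary, so it suffices to prove (\ref{finite}) for
$\Pb(m_1>m)$. Fix $w_2,\dots,w_N$, note that $S\ge4$, and set
\[
r=\frac{m}{M-m},\qquad x=rS,\qquad \eta=\Big(\frac1x+\frac1S\Big)^{1/2}.
\]
We claim that
\begin{equation}\label{cond}
\big|\Pb(m_1>m\mid w_2,\dots,w_N)-1/x\big|\le C\eta/x .
\end{equation}
For $x<2$ the left side is at most $2/x$ and $\eta>1/\sqrt2$, so we may assume
$x\ge2$. Write $w_1=xv$, $X=X_{\{1\}}$ and $X'=X_{\{2,\dots,N\}}$. The event
$m_1>m$ is the event $vX>X'$. We compare it with the event $v>1$, which has
probability $1/x$. Let $e(v)$ be the probability, given $v$, that exactly one of
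the two occurs. As $v$ has density $1/(xv^2)$ on $[1/x,\infty)$, it is enough
to show that $\int_{1/x}^\infty e(v)v^{-2}dv\le C\eta$.

Suppose $v\ge1/2$. The mean of $m_1/M$ differs from $m/M=x/(x+S)$ by
$S(w_1-x)/[W(x+S)]$, and $x+S\le2W$. Chebyshev's inequality and (\ref{mom})
give
\[
e(v)\le\frac{w_1(x+S)^2}{SW(w_1-x)^2}\le\frac{2v\eta^2}{(v-1)^2}.
\]
Use this for $|v-1|>\eta$, and $e(v)\le1$ otherwise. The range $v\ge1/2$ then
contributes at most $16\eta$.

Suppose $1/x\le v<1/2$. Then $vX>X'$ forces $X>v^{-1/2}$ or $X'<v^{1/2}$. By
(\ref{chern}), the first has probability at most
$e^{-cx\sqrt v}\le e^{-c\sqrt x}$. The second has probability at most
\[
e^{-4I(\sqrt v)}\,e^{-(S-4)I(1/\sqrt2)}\le Cv^2e^{-cS}.
\]
This range contributes at most $xe^{-c\sqrt x}+Ce^{-cS}\le C\eta$, and
(\ref{cond}) follows.

Since $\eta/x=r^{-1}S^{-3/2}\sqrt{M/m}$, averaging (\ref{cond}) gives
\[
\big|\Pb(m_1>m)-r^{-1}\Ex S^{-1}\big|\le Cr^{-1}\sqrt{M/m}\;\Ex S^{-3/2}.
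\]
Both assertions now follow if $\Ex(N\ln N/S)^q\to1$ for $q=1$ and $q=3/2$,
because this implies $\Ex S^{-3/2}\le C(\Ex S^{-1})^{3/2}$. The weak law for
variables with tail $1/w$ gives $S/(N\ln N)\to1$ in probability. The variables
$\min(w_i,N^{3/4})$ have mean $1+\frac34\ln N$ and variance at most $2N^{3/4}$.
Hence $\Pb(S<\frac12N\ln N)=O(N^{-1/4})$ by Chebyshev's inequality. As
$S\ge N-1$, this event contributes $O(N^{-1/4}\ln^qN)$ to the expectation.
Bounded convergence applies on its complement. \qed
\end{proof}

Thus $\nu=1$ throughout the window $M/(N\ln N)\ll m\ll M$. The finite-size
cutoff has been described as exponential \cite{review}. For the sample average,
(\ref{finite}) shows that it is the linear factor $1-m/M$.

An average over samples need not describe any one market, so we next consider a
single snapshot. Let the $a_i$ be independent with a common law $\rho$ on
$(0,1]$ such that $\rho((0,s])/s^\nu\to h$ as $s\to0$, for some $h,\nu>0$. Write
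$m_{(1)}\ge m_{(2)}\ge\dots$ for the ordered holdings, and order the $z_i$ and
the $w_i$ in the same way.

\begin{theorem}
On any sequence of connected networks, and for any $K_N=o(N)$,
\[
\max_{k\le K_N}\Big|\frac{m_{(k)}}{T\,w_{(k)}}-1\Big|\to0
\quad\text{in probability.}
\]
\end{theorem}

\begin{proof}
Fix $\theta>1$; constants may depend on $\theta$ and $\rho$. Call agent $i$ bad
if $z_i/w_i\notin[1/\theta,\theta]$. Given all the $w$'s, the probability that
$i$ is bad and $\max(z_i,w_i)>x$ is at most $2e^{-cx}$. For $w_i\ge x/2$ this is
(\ref{chern}) with $v=\theta^{\pm1}$, and for $w_i<x/2$ it is (\ref{chern}) with
$v=x/w_i$. So the number $B_j$ of bad agents with $\max(z_i,w_i)>\theta^j$ has
mean at most $2Ne^{-c\theta^j}$.

Let $\Delta_j$ count the $w_i$ in $(\theta^j,\theta^{j+1}]$. It is binomial,
with mean of order $N\theta^{-j\nu}$ for large $j$. Consider the event
\[
\mathcal E_J=\{B_j\le\min(\Delta_{j-2},\Delta_{j+1})\text{ for all }j\ge J\}.
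\]
Let $j_N$ be the least $j$ with $c\theta^j\ge2\ln N$. With probability at least
$1-2/N$ we have $B_{j_N}=0$, and then $B_j=0$ for all $j\ge j_N$. For
$J\le j<j_N$, Chebyshev's inequality shows that all the $\Delta$'s involved
exceed half their means, except with total probability $O(N^{-1}\ln^\nu N)$. By
Markov's inequality, $B_j$ exceeds the smaller of its two half-means with
probability at most $C\theta^{j\nu}e^{-c\theta^j}$. This is summable in $j$, so
$\lim_{J\to\infty}\liminf_{N\to\infty}\Pb(\mathcal E_J)=1$.

Let $n_z(j)$ and $n_w(j)$ count the $z_i$ and the $w_i$ above $\theta^j$. On
$\mathcal E_J$, for $j\ge J$,
\[
n_w(j+2)\le n_w(j+1)-B_j\le n_z(j)\le n_w(j-1)+B_j\le n_w(j-2).
\]
If $\theta^l<w_{(k)}\le\theta^{l+1}$ with $l\ge J+2$, it follows that
$n_z(l-2)\ge k>n_z(l+3)$. Hence $\theta^{-3}\le z_{(k)}/w_{(k)}\le\theta^3$.
Since $K_N=o(N)$, we have $w_{(K_N)}>\theta^{J+2}$ with probability tending to
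one. Let $N\to\infty$, then $J\to\infty$, and finally $\theta\to1$. \qed
\end{proof}

Classical results on independent variables now carry over to the market. If
$k\to\infty$ and $k=o(N)$, the ratio of $m_{(k)}$ to $T(hN/k)^{1/\nu}$ tends to
one. This is the Pareto law with index $\nu$ in a single market.

Let $\Gamma_1<\Gamma_2<\dots$ be the points of a unit-rate Poisson process on
the half-line. For uniform $\lambda$, the vector $(w_{(k)})$ has the law of
$(\Gamma_{N+1}/\Gamma_k)$, and $\sum_{k\le n}\Gamma_k^{-1}/\ln n\to1$ almost
surely. Hence $m_{(k)}\ln N/M$ converges in law to $1/\Gamma_k$, jointly for
fixed $k$. Also, for $0<\gamma<1$, the share of all money held by the richest
$N^\gamma$ agents tends to $\gamma$. For $\nu<1$, the limit theorem for
heavy-tailed sums and their largest terms \cite{lwz} shows instead that
$m_{(k)}/M$ converges in law to $\Gamma_k^{-1/\nu}/\sum_j\Gamma_j^{-1/\nu}$.
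Single agents then own finite fractions of the market.

\section{Model with trading among all pairs}

We now take all $\pi_{ij}$ equal, and the $a_i$ independent with any common law
$\rho$ on $(0,1]$. For the poorer agents the fluctuations are comparable with
the mean, so we need their law. In terms of stakes, (\ref{trade}) reads
$y_i'=(1-a_i\eb)y_i+a_i\epsilon y_j$. Given a random variable $Y\ge0$ with mean
one and all moments finite, we therefore define
\begin{equation}\label{series}
y(a)=\sum_{k\ge1}a\epsilon_kY_k\prod_{l<k}(1-a\eb_l),
\end{equation}
where the $\epsilon_k$ and $Y_k$ are independent copies of $\epsilon$ and $Y$.
The series converges in every $L^p$ by Minkowski's inequality. Splitting off its
first term shows that $u_n(a)=\Ex y(a)^n$ and $\mu_n=\Ex Y^n$ obey
\begin{equation}\label{rec}
d_n(a)u_n(a)=\sum_{k=1}^nb_{nk}(a)\,u_{n-k}(a)\,\mu_k,\qquad u_0=u_1=\mu_1=1,
\end{equation}
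where
\[
d_n(a)=1-\Ex(1-a\eb)^n,\qquad
b_{nk}(a)=\binom nk\Ex\big[(1-a\eb)^{n-k}(a\epsilon)^k\big].
\]
These polynomials satisfy $a/2\le d_n\le na/2$ and $0\le b_{nk}\le2^na$. For
$n\ge2$ they also satisfy $b_{nn}/d_n\le2/(n+1)\le2/3$. Hence (\ref{rec}),
together with the condition $\mu_n=\int u_n\,d\rho$, determines all the $\mu_n$
and $u_n$ successively. From now on these symbols denote that solution. Each
$u_n$ is a rational function with no pole in $[0,1]$. For a common $\lambda$,
this is the moment recursion obtained in \cite{rhr} under the mean-field
assumption.

\begin{theorem}
There is exactly one law of $Y\ge0$, with mean one and all moments finite, such
that $y(a)$ has the law of $Y$ when $a$ is drawn independently from $\rho$. As
$N\to\infty$, the empirical distribution of $m_1/T,\dots,m_N/T$ in the steady
state converges weakly, in probability, to the law of $y(a)/a$.
\end{theorem}

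\begin{proof}
Fix a sequence $(a_i)$ whose empirical distribution tends to $\rho$, as is
almost surely the case. Put $\hat\mu_n=N^{-1}\sum_iy_i^n$ and
\[
\delta_n=\sup_{|g_i|\le1}\Big\|\frac1N\sum_ig_i\big(y_i^n-u_n(a_i)\big)\Big\|_2 ,
\]
where the $g_i$ are nonrandom. Then $\|\hat\mu_n-\mu_n\|_2\le\delta_n+o(1)$. We
show by induction that $\delta_n\to0$; constants may depend on $n$. By
(\ref{mom}), $\delta_1\le N^{-1/2}$.

Let $n\ge2$. Run the market in continuous time, each pair trading at rate $1/N$.
This leaves the steady state unchanged, and we take the process stationary on
the whole time axis. With $d_n$, $b_{nk}$ and $u_k$ evaluated at $a_i$, the
drift of $y_i^n$ is
\[
-d_ny_i^n+\sum_{k=1}^nb_{nk}\,y_i^{n-k}\hat\mu_k+R_i,
\qquad |R_i|\le Ca_iy_i^n/N .
\]
Here $R_i$ removes the term in which $i$ would trade with itself. Variation of
constants and (\ref{rec}) give
\[
y_i^n(0)-u_n=\int_{-\infty}^0e^{d_nt}\Big[\sum_{k=1}^nb_{nk}
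\big(y_i^{n-k}\hat\mu_k-u_{n-k}\mu_k\big)+R_i\Big]dt+\xi_i ,
\]
where $\xi_i$ is the integral of $e^{d_nt}$ against the compensated jumps of
$y_i^n$. Multiply by $g_i/N$ and sum over $i$. We bound each term in $L^2$,
uniformly in $g$, using the moment bounds (\ref{mom}).

The $R_i$ contribute $O(1/N)$. A trade moves only two agents, and changes
$y_i^n$ by at most $Ca_i(y_i+y_j)^n$. The martingale isometry therefore gives
\[
\Ex\Big(\frac1N\sum_ig_i\xi_i\Big)^2\le\frac C{N^2}\sum_i\frac{a_i^2}{d_n(a_i)}
\le\frac CN .
\]
The term $k=n$ contributes at most $\frac23\|\hat\mu_n-\mu_n\|_2$. For $k<n$
write
\[
y_i^{n-k}\hat\mu_k-u_{n-k}\mu_k
=y_i^{n-k}(\hat\mu_k-\mu_k)+\mu_k(y_i^{n-k}-u_{n-k}).
\]
The times $-\tau\le t\le0$ then contribute at most
$C\tau(\|\hat\mu_k-\mu_k\|_4+\delta_{n-k})$. This tends to zero by induction,
since $\hat\mu_k-\mu_k$ tends to zero in $L^2$ and is bounded in $L^8$. The
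times $t<-\tau$ contribute at most $CN^{-1}\sum_ie^{-a_i\tau/2}$. Altogether
\[
\limsup_{N\to\infty}\delta_n\le\frac23\limsup_{N\to\infty}\delta_n
+C\int e^{-a\tau/2}\rho(da).
\]
By (\ref{mom}), $\delta_n$ is bounded. Letting $\tau\to\infty$ completes the
induction.

The moments of the stake of a uniformly chosen agent thus tend to the $\mu_n$,
and $\mu_n\le n!$. So there is exactly one law on $[0,\infty)$ with these
moments, and we take it for $Y$. By (\ref{rec}), the moments of (\ref{series})
are then $u_n(a)$. When $a$ has law $\rho$, the variable $y(a)$ has the moments
of $Y$, and hence its law. Any other solution obeys the same recursion, which
proves uniqueness.

Finally, $N^{-1}\sum_ia_i^ly_i^n\to\int a^lu_n\,d\rho$ in probability for all
$l$ and $n$. The limits are the moments of the pair $(a,y(a))$, which has an
exponential moment. The method of moments, applied along almost surely
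convergent subsequences, gives convergence of the empirical distribution of the
$(a_i,y_i)$. The theorem follows because $m_i/T=y_i/a_i$ and the limit has
$a>0$ almost surely. \qed
\end{proof}

We return to uniform $\lambda$ and write $Q(x)=\Pb(y(a)/a>x)$. Replacing each
agent's money by its mean gives exactly $1/x$ for $x\ge1$ \cite{mohanty}. The
fluctuations correct this as follows.

\begin{theorem}
For uniform $\lambda$ and every $K\ge1$, as $x\to\infty$,
\begin{equation}\label{expansion}
Q(x)=\sum_{n=1}^K\frac{u_n^{(n-1)}(0)}{n!}\,\frac1{x^n}+O(x^{-K-1}),
\end{equation}
where $u_n^{(n-1)}$ is the derivative of order $n-1$. In particular,
\begin{equation}\label{second}
Q(x)=\frac1x+\frac1{12-18\ln(3/2)}\,\frac1{x^2}+O(x^{-3}).
\end{equation}
\end{theorem}

\begin{proof}
Use the same $\epsilon_k$ and $Y_k$ in (\ref{series}) for all $a$. For
$0<s\le1$ and complex $\zeta$ with $|\zeta-s|\le s/2$, we have
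$|1-\zeta\eb|\le1-s\eb/2$. A product of $k-1$ independent factors $1-s\eb_l/2$
has $L^p$ norm at most $(1-s/4)^{(k-1)/p}$. So the series $y(\zeta)$ converges
uniformly on this disc, is analytic inside it, and is dominated by a variable
with all moments finite. In particular, we may differentiate its moments under
the expectation.

The sum $\sum_k\zeta\eb_k\prod_{l<k}(1-\zeta\eb_l)$ telescopes to $1$. Hence
\[
y(\zeta)-1=\sum_{k\ge1}\zeta\,(\epsilon_kY_k-\eb_k)\prod_{l<k}(1-\zeta\eb_l),
\]
and this is a sum of martingale differences. For $p\ge2$, the inequalities of
Burkholder and Minkowski give
\begin{equation}\label{burk}
\|y(\zeta)-1\|_p^2\le C_p\,s^2\sum_{k\ge1}(1-s/4)^{2(k-1)/p}\le C_p\,s .
\end{equation}
Let $H$ be the maximum of $|y(\zeta)-1|$ on $|\zeta-s|\le s/4$. By Cauchy's
formula, $H$ is at most twice the average of $|y(\zeta)-1|$ on
$|\zeta-s|=s/2$. Thus $\|H\|_p\le C_p\sqrt s$.

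Now put $s=1/x\le1/2$ and $p=2K+2$. The tail $Q(x)$ is the expected length of
the set $\{a\in(0,1]:s\,y(a)>a\}$. By (\ref{burk}) at the centre of the disc,
$\Ex|y(a)-1|^p\le Ca^{p/2}$ for all $a\in(0,1]$. A point $a<3s/4$ lies outside
the set only if $|y(a)-1|>1/4$. A point $a>5s/4$ lies in it only if
$y(a)-1>a/(5s)$. Markov's inequality and integration over $a$ give
\[
Q(x)=\tfrac34s+\Ex\Lambda+O(s^{1+p/2}),
\]
where $\Lambda$ is the length of the part of the set in $[3s/4,5s/4]$.

Define
\[
\ell_n=\frac{s^n}{n!}\,\frac{d^{n-1}}{d\zeta^{n-1}}
\big(y(\zeta)-1\big)^n\Big|_{\zeta=s}.
\]
Cauchy's estimate gives $|\ell_n|\le s(4H)^n$. Suppose $H\le1/8$. Then
$|s(y(\zeta)-1)|<|\zeta-s|$ on the circle $|\zeta-s|=s/4$. By Lagrange's
inversion theorem \cite[\S7.32]{ww}, the equation $\zeta=s+s(y(\zeta)-1)$ has
exactly one root inside this circle, namely $s+\sum_{n\ge1}\ell_n$. The function
$s\,y(a)-a$ is positive at $3s/4$ and negative at $5s/4$. So the root is real
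and $\Lambda=s/4+\sum_{n\ge1}\ell_n$. It follows that
\[
\Big|\Lambda-\frac s4-\sum_{n<p}\ell_n\Big|\le CsH^p .
\]
This also holds when $H>1/8$, because the left side is always at most
$s/4+s\sum_{n<p}(4H)^n$. Taking expectations, with
$\bar u_n(a)=\Ex(y(a)-1)^n$, we get
\[
Q(x)=s+\sum_{n=1}^{p-1}\frac{s^n}{n!}\,\bar u_n^{(n-1)}(s)+O(s^{K+2}).
\]
The $\bar u_n$ are rational and regular at $0$, and
$\sum_{n=1}^l\binom ln\bar u_n=u_l-1$. For $l\le K$, the coefficient of $s^l$ in
the last sum is therefore
\[
\sum_{n=1}^l\frac{\bar u_n^{(l-1)}(0)}{n!\,(l-n)!}
=\frac{(u_l-1)^{(l-1)}(0)}{l!}.
\]
Together with the leading term $s$, this proves (\ref{expansion}).

For $n=2$ we have $d_2=b_{21}=a-a^2/3$ and $b_{22}=a^2/3$, so
$u_2(a)=1+\mu_2\,a/(3-a)$. Integrating over $a$ gives
$\mu_2=1/(2-3\ln(3/2))$. The coefficient of $x^{-2}$ is $u_2'(0)/2=\mu_2/6$,
which is (\ref{second}). \qed
\end{proof}

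\section{Summary and Conclusions}

A market with fixed saving propensities is a conditional average of a market
with a Dirichlet steady state, and so fluctuates no more than that market does.
For uniformly distributed propensities, on any connected network, this gives
$Q_N(m)\simeq(M/m-1)/(N\ln N)$ for large $N$ and all $m\gg M/(N\ln N)$. In a
single market the richest agent holds a fraction of order $1/\ln N$ of the
money, and the richest $N^\gamma$ agents hold the fraction $\gamma$. When all
pairs trade, the distribution of $m/T$ converges, and its tail has the explicit
expansion (\ref{expansion}).

These results concern the steady state, and we have not bounded the time needed
to reach it. The limiting law is characterized by (\ref{series}) and
(\ref{rec}) but not obtained in closed form, and (\ref{expansion}) is only
claimed as an asymptotic series. The law of the poorer agents on sparse networks
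is also left open.

\end{document}
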